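# A short proof of dynamical coherence for partially hyperbolic diffeomorphisms of tori isotopic to Anosov

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fisher, Potrie and Sambarino proved that a diffeomorphism of $\mathbb T^d$ joined to a linear Anosov automorphism by a path of partially hyperbolic diffeomorphisms is dynamically coherent. We prove this in four short lemmas. We follow one property along the path: the existence of an equivariant map from $\mathbb R^d$ to the linear strong unstable space whose fibers are transverse to the strong unstable bundle. The center-stable leaves are then level sets of the semiconjugacy, which also supplies the foliation charts. We recover the precise form of their theorem, on center-fibered components, as well as leaf conjugacy.

## 1. Introduction

### Statements

A $C^1$ diffeomorphism $f$ of $\mathbb T^d$ is *partially hyperbolic* if there are a continuous invariant splitting $E^s\oplus E^c\oplus E^u$ and $N\ge1$ such that
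$$|Df^Nv^s|<|Df^Nv^c|<|Df^Nv^u|,\qquad |Df^Nv^s|<1<|Df^Nv^u|$$
for all unit vectors $v^\sigma\in E^\sigma$ based at the same point. The bundles may have any dimensions, including zero.

The map is *dynamically coherent* if $E^{cs}=E^s\oplus E^c$ and $E^{cu}=E^c\oplus E^u$ are tangent to invariant foliations $W^{cs}$ and $W^{cu}$. These intersect in a center foliation $W^c$. As usual, foliations have continuous charts and $C^1$ leaves.

Fix $A\in GL(d,\mathbb Z)$ with a partially hyperbolic splitting $\mathbb R^d=V^s\oplus V^c\oplus V^u$, and let $\pi^\sigma$ be the associated projections. Let $\mathrm{PH}_A$ be the space of partially hyperbolic diffeomorphisms isotopic to $A$ with $\dim E^\sigma=\dim V^\sigma$, in the $C^1$ topology. As in [FPS], these dimensions are fixed throughout.

**Theorem 1.** *Every $f$ in the connected component of $A$ in $\mathrm{PH}_A$ is dynamically coherent.*

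We lift maps, bundles and foliations to $\mathbb R^d$ without changing notation. For $\sigma=s,u$ there is a unique continuous map $h^\sigma:\mathbb R^d\to V^\sigma$ such that
$$h^\sigma-\pi^\sigma\text{ is }\mathbb Z^d\text{-periodic},\qquad h^\sigma\circ f=A\circ h^\sigma .$$
The construction is recalled in §2. Changing the lift of $f$ changes $h^\sigma$ by a constant.

A dynamically coherent $f$ is *center-fibered* if its center leaves in $\mathbb R^d$ are exactly the fibers of
$$q=h^s+h^u:\mathbb R^d\to V^s\oplus V^u .$$
If $A$ is Anosov and $H$ is Franks' semiconjugacy from $f$ to $A$, then $h^\sigma=\pi^\sigma\circ H$ by uniqueness. The condition then reads $W^c(x)=H^{-1}(H(x)+V^c)$, which is the definition in [FPS]. The map $A$ itself is center-fibered.

**Theorem 2.** *If one element of a connected component of $\mathrm{PH}_A$ is dynamically coherent and center-fibered, then all its elements are.*

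For Anosov $A$, Theorems 1 and 2 are the Main Theorem and Theorem A of [FPS]. We prove Theorem 1 in §2 and Theorem 2 in §3. In §4 we deduce leaf conjugacy, their Theorem B.

### Previous work

Brin [Br] proved coherence for absolutely partially hyperbolic maps with quasi-isometric strong foliations. On $\mathbb T^3$, coherence was proved by Brin, Burago and Ivanov [BBI] in the absolute case, and by Potrie [Po] in the pointwise case for maps isotopic to Anosov.

The theorem in all dimensions is due to Fisher, Potrie and Sambarino [FPS]. Piñeyrúa [Pi] extended it to nilmanifolds. Piñeyrúa and Sambarino [PS] extended it to "fibered lifted" systems, which include non-Anosov linear automorphisms.

The proofs we know follow the scheme of [FPS], which carries two properties through the component:

- the existence of auxiliary transverse foliations almost parallel to the linear ones;
- properness of the semiconjugacy on strong leaves.

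Integrability follows from a global product structure theorem and a limit of pulled-back foliations. Openness and closedness of properness need separate proofs. Closedness is the crucial step. It applies the integrability theorem to approximating maps, and then proves a second global product structure, between foliations of two different maps.

### What is new

Our contribution is the proof. We replace the two properties by one, whose openness and closedness are proved together in a few lines (Lemma 1). Carrying a *map* instead of a foliation makes properness automatic (Lemma 2), so the crucial step of [FPS] disappears.

We need no auxiliary foliations, no limit of leaves, and no continuity of the semiconjugacy in $f$. Global product structure and quasi-isometry are by-products. Theorem 1 uses only the standard facts below, invariance of domain, and the triviality of coverings of Euclidean space.

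Several ingredients have precedents. The construction of $h^u$ is that of Franks [Fr]. The pull-back in Lemma 1 is used for foliations in [Po]. Lemma 2 is a form of Hadamard's global inverse function argument, and the passage from properness to injectivity in Lemma 3 appears in [FPS]. Our "kernel" is a version of Bouligand's paratingent cone. Bonatti and Crovisier [BC] use limits of secants in a related way to construct center manifolds.

### Standard facts

The splitting depends continuously on the point and on $f\in\mathrm{PH}_A$. The bundles $E^s,E^u$ are tangent to invariant foliations $W^s,W^u$ with complete leaves [HPS].

Decomposing a unit vector $v$ along $E^{cs}\oplus E^u$ gives the following for each $\theta>0$. The limits are as $n\to+\infty$, uniformly in $v$ and its base point.

- **(D1)** If $\angle(v,E^u)\ge\theta$, then $\angle(Df^{-n}v,E^{cs})\to0$.
- **(D2)** If $\angle(v,E^{cs})\ge\theta$, then $\angle(Df^{n}v,E^{u})\to0$ and $|Df^nv|\to\infty$.

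## 2. Proof of Theorem 1

We construct $W^{cs}$. We may assume $V^u\neq0$, since otherwise $E^{cs}$ is the whole tangent bundle.

Let $\mathcal P$ be the set of continuous maps $p:\mathbb R^d\to V^u$ such that $p-\pi^u$ is $\mathbb Z^d$-periodic. It is complete in the uniform distance. Since $f(x+\gamma)=f(x)+A\gamma$ for $\gamma\in\mathbb Z^d$, the formula
$$T_fp=A^{-1}\circ p\circ f$$
defines a map $\mathcal P\to\mathcal P$. It is a contraction for a suitable norm on $V^u$. Its fixed point is $h^u$.

We need a substitute for the kernel of the derivative of a continuous map $p$ on $\mathbb R^d$. Let $K_x(p)$ be the union of $\{0\}$ and all limits of lines
$$\mathbb R\,(y_j-x_j),\qquad\text{where } x_j\ne y_j,\quad x_j,y_j\to x,\quad p(x_j)=p(y_j).$$
The cones $K_x(p)$ form a closed subset $K(p)$ of $T\mathbb R^d$, which is periodic if $p\in\mathcal P$. Since $f$ is $C^1$,
$$f(y_j)-f(x_j)=Df_x(y_j-x_j)+o(|y_j-x_j|),$$
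and similarly for $f^{-1}$. Hence
$$K(T_fp)=Df^{-1}K(p).\tag{1}$$

**Definition.** A map $p\in\mathcal P$ is *transverse for $f$* if $K_x(p)\cap E^u_f(x)=\{0\}$ for all $x$. We call $f$ *good* if some $p\in\mathcal P$ is transverse for $f$.

The automorphism $A$ is good, because $K_x(\pi^u)=V^s\oplus V^c$.

If $p$ is transverse for $f$, compactness bounds the angle between $K(p)$ and $E^u_f$ away from zero. By (1) and (D1),
$$K(T_f^np)\text{ lies in any given cone neighborhood of }E^{cs}_f\text{ for all large }n.\tag{2}$$

**Lemma 1.** *The good maps form an open and closed subset of $\mathrm{PH}_A$.*

*Proof.* By continuity of the splitting, each element of $\mathrm{PH}_A$ has a neighborhood $\mathcal U$ such that $E^{cs}_f\cap E^u_g=0$ everywhere, for all $f,g\in\mathcal U$. If $p$ is transverse for $f\in\mathcal U$, and $g\in\mathcal U$, then by (2) the map $T_f^np$ is transverse for $g$ when $n$ is large. So either every element of $\mathcal U$ is good or none is. ∎

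Now fix $f$. An *$\alpha$-sheet* is a connected, complete, injectively immersed $C^1$ submanifold $L\subset\mathbb R^d$ of dimension $\dim V^u$ whose tangent vectors make angle at most $\alpha$ with $E^u$. We write $d_L$ for its intrinsic distance. Unstable leaves are $\alpha$-sheets for every $\alpha$.

**Lemma 2.** *Let $p$ be transverse for $f$. There are $\alpha,\delta>0$ such that $p$ maps every $\alpha$-sheet $L$ homeomorphically onto $V^u$, and*
$$d_L(x,y)\le 1+|p(x)-p(y)|/\delta\qquad\text{for all }x,y\in L.\tag{3}$$

*Proof.* By transversality and compactness of $\mathbb T^d$, there are $\alpha\in(0,\pi/6)$ and $r\in(0,1/2)$ such that
$$p(x)\ne p(y)\quad\text{if }\ 0<|y-x|\le4r\ \text{ and }\ \angle(y-x,E^u(x))\le3\alpha.\tag{4}$$
Shrink $r$ so that $E^u$ turns by an angle at most $\alpha$ between points at distance at most $2r$. By (4) and compactness, there is $\delta>0$ such that
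$$|p(x)-p(y)|\ge\delta\quad\text{if }\ r\le|y-x|\le2r\ \text{ and }\ \angle(y-x,E^u(x))\le2\alpha.\tag{5}$$

Let $x\in L$. Within distance $2r$ of $x$, tangent vectors to $L$ make angle at most $2\alpha$ with $E^u(x)$, and $\cos2\alpha>1/2$. As $L$ is complete, $x$ has a neighborhood $D_x$ in $L$ that is a graph of slope at most $\tan 2\alpha$ over the closed $r$-ball about $x$ in $x+E^u(x)$. Every point of $D_x$ is at $d_L$-distance at most $2r<1$ from $x$, and every chord of $D_x$ makes angle at most $2\alpha$ with $E^u(x)$.

By (4), $p$ is injective on $D_x$. By (5), $p(\partial D_x)$ misses the open ball $B=B(p(x),\delta)$. Thus $p(D_x)\cap B$ is open by invariance of domain, and it is closed in $B$ by compactness. It follows that $B\subset p(D_x)$.

So $p|_L$ is a local homeomorphism, and through each $x\in L$ it has a continuous inverse branch $B(p(x),\delta)\to D_x$. Every ball of radius $\delta/2$ is therefore evenly covered. Since $L$ is connected and $V^u$ is simply connected, $p|_L$ is a homeomorphism onto $V^u$.

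Its inverse sends points at distance less than $\delta$ to points at $d_L$-distance less than $1$. Subdividing the segment from $p(x)$ to $p(y)$ gives (3). ∎

**Lemma 3.** *If $f$ is good, then $K(h^u)\subset E^{cs}$.*

*Proof.* Write $h=h^u$, and take $p,\alpha,\delta$ as in Lemma 2. Decrease $\alpha$ so that it is less than the minimum angle between $E^u$ and $E^{cs}$.

*The map $h$ is injective on every $\alpha$-sheet $L$.* Suppose $x,y\in L$ are distinct and $h(x)=h(y)$. Then $h(f^nx)=h(f^ny)$, so
$$|p(f^nx)-p(f^ny)|\le2\|p-h\|_\infty\qquad\text{for all }n.$$
By (D2), $f^nL$ is an $\alpha$-sheet for all large $n$, and $d_{f^nL}(f^nx,f^ny)\to\infty$. This contradicts (3).

*The map $h$ is transverse for $f$.* Otherwise there are $x_j,y_j\to x$ with $h(x_j)=h(y_j)$ and $t_j=|y_j-x_j|>0$, such that $(y_j-x_j)/t_j$ converges to a vector of $E^u(x)$. We bend $W^u(x_j)$ slightly so that it passes through $y_j$.

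The local unstable leaves near $x$ are graphs over $E^u(x)$, with slopes tending to zero at $x$. So there are points $z_j\in W^u(x_j)$ with $|y_j-z_j|=o(t_j)$. Fix a smooth function $\beta$ supported in $B(0,1/2)$ with $\beta(0)=1$, and put
$$\phi_j(w)=w+\beta\Big(\frac{w-z_j}{t_j}\Big)(y_j-z_j).$$
Then $\|\phi_j-\mathrm{id}\|_{C^1}\to0$. For large $j$, the map $\phi_j$ is a diffeomorphism that fixes $x_j$ and sends $z_j$ to $y_j$. Thus, for large $j$, $\phi_j(W^u(x_j))$ is an $\alpha$-sheet containing $x_j$ and $y_j$. This contradicts injectivity.

Finally, apply (2) to $h$. Since $T_fh=h$, it gives $K(h)\subset E^{cs}$. ∎

The last lemma is an implicit function theorem and involves no dynamics.

**Lemma 4.** *Let $E$ be a continuous plane field of codimension $m$ on $\mathbb R^d$, and let $h:\mathbb R^d\to\mathbb R^m$ be continuous with $K(h)\subset E$. Then the connected components of the fibers of $h$ form a foliation tangent to $E$. Locally, $h$ is the transverse coordinate of a foliation chart.*

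*Proof.* Fix $x$, and let $\rho$ be the orthogonal projection onto $E(x)$. The map $\Phi=(\rho,h)$ is injective near $x$, since otherwise $K_x(h)$ would contain a line in $\ker\rho$. By invariance of domain, $\Phi$ is a homeomorphism from a neighborhood $U$ of $x$ onto a product of open balls. This is the chart. Take $U$ so small that $\rho|_{E(y)}$ is invertible for $y\in U$.

Each plaque is parametrized by a continuous map $\psi=\Phi^{-1}(\cdot,z)$ with $\rho\circ\psi=\mathrm{id}$. Fix $a$, and set $S=(\rho|_{E(\psi(a))})^{-1}$ and $w=\psi(a')-\psi(a)$. As $a'\to a$, the hypothesis on $K(h)$ says that $w$ is at distance $o(|w|)$ from $E(\psi(a))$. Hence
$$w=S\rho w+o(|w|)=S(a'-a)+o(|w|).$$
This gives first $|w|=O(|a'-a|)$, and then $D\psi(a)=S$. Since $S$ depends continuously on $(a,z)$, the plaques are $C^1$ and tangent to $E$. ∎

**Proof of Theorem 1.** Since $A$ is good, so is $f$, by Lemma 1. By Lemmas 3 and 4, the components of the fibers of $h^u$ form a foliation tangent to $E^{cs}$. Both $f$ and the integer translations permute these fibers, so the foliation descends to an $f$-invariant foliation of $\mathbb T^d$. The same argument for $f^{-1}\in\mathrm{PH}_{A^{-1}}$ gives $W^{cu}$. ∎

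## 3. Proof of Theorem 2

Theorem 2 follows from Lemma 1, applied to $A$ and to $A^{-1}$, and the following characterization.

**Proposition 5.** *A map $f\in\mathrm{PH}_A$ is dynamically coherent and center-fibered if and only if $f$ and $f^{-1}$ are both good.*

*Proof.* First note that $h^u$ is constant on stable leaves. Indeed, if $y\in W^s(x)$, then
$$A^n(h^u(x)-h^u(y))=h^u(f^nx)-h^u(f^ny)$$
is bounded for $n\ge0$, while $A$ expands $V^u$. Likewise $h^s$ is constant on unstable leaves.

**Suppose $f$ and $f^{-1}$ are good.** By §2, $f$ is coherent, and its center leaves are the components of the fibers of $q$. We must show that these fibers are connected.

Fix $x$. By Lemma 3, Lemma 2 applies to $p=h^u$. So each leaf $W^u(y)$ contains exactly one point $R^u(y)$ at which $h^u$ equals $h^u(x)$.

The map $R^u$ is continuous. Indeed, if $y_j\to y$, then (3) bounds the leaf distances from $y_j$ to $R^u(y_j)$. So the sequence $R^u(y_j)$ is bounded, and each of its limit points lies on $W^u(y)$ and must equal $R^u(y)$.

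Define $R^s$ symmetrically. It preserves $h^u$, so $R^s\circ R^u$ retracts $\mathbb R^d$ onto $q^{-1}(q(x))$. This fiber is therefore connected.

**Suppose $f$ is coherent and center-fibered.** This direction is needed only for components that do not contain $A$. We first show:

$(*)$ *Near any point, $q$ takes different values on different center plaques.*

Put $V=V^s\oplus V^u$ and $m=\dim V$. We may assume $m\ge1$. Let $z\in V$ and $F=q^{-1}(z)$. Since $q|_V$ is at bounded distance from the identity, $\deg(q|_B,z)=1$ for a large ball $B\subset V$. In particular $F$ is nonempty, so it is a single center leaf.

A closed leaf of a foliation is an embedded submanifold. Also, $W^c$ is transversely orientable on $\mathbb R^d$. As $F$ is connected, the Thom isomorphism identifies $H_m(\mathbb R^d,\mathbb R^d\setminus F)$ with $\mathbb Z$, by the intersection number with $F$. The homomorphism
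$$q_*:H_m(\mathbb R^d,\mathbb R^d\setminus F)\longrightarrow H_m(V,V\setminus\{z\})\cong\mathbb Z$$
sends $[B]$ to $1$, so it is an isomorphism.

Let $D$ be a compact $m$-disc everywhere transverse to $E^c$. All its intersections with $F$ have the same sign. Hence
$$\#\big(D\cap q^{-1}(z)\big)=|\deg(q|_D,z)|\qquad\text{for all }z\notin q(\partial D).$$
Given $x$, choose such a disc centered at $x$ that meets $W^c(x)$ only at $x$. The degree is locally constant in $z$, so $q^{-1}(z)$ meets $D$ exactly once for every $z$ near $q(x)$. Every center plaque near $x$ meets $D$, and $(*)$ follows.

We now show that $h^u$ is transverse for $f$. Leaves of $W^{cs}$ are subfoliated by $W^s$ and $W^c$ (see [BW]), so $h^u$ is constant on them. Let $x_j,y_j\to x$ with $x_j\ne y_j$ and $h^u(x_j)=h^u(y_j)$. Let $b_j$ be the intersection point of the local leaves $W^{cs}_{\rm loc}(x_j)$ and $W^u_{\rm loc}(y_j)$. Then $b_j\to x$, and
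$$h^u(b_j)=h^u(x_j)=h^u(y_j),\qquad h^s(b_j)=h^s(y_j).$$
By $(*)$, the points $b_j$ and $y_j$ lie on the same center plaque for large $j$. They also lie on the same local unstable leaf, so they coincide.

Thus $y_j\in W^{cs}_{\rm loc}(x_j)$, and every limit of the lines $\mathbb R(y_j-x_j)$ lies in $E^{cs}(x)$. So $K(h^u)\subset E^{cs}$, and $f$ is good. By symmetry, so is $f^{-1}$. ∎

## 4. Consequences

**Corollary 6.** *Let $\mathcal C$ be a component of $\mathrm{PH}_A$ containing a dynamically coherent and center-fibered map. Give each $f\in\mathcal C$ the foliations constructed above.*

1. *In $\mathbb R^d$, every leaf of $W^u$ meets every leaf of $W^{cs}$ exactly once, and $W^u$ is quasi-isometric. The same holds with $s$ and $u$ exchanged.*
2. *Any $f,g\in\mathcal C$ are leaf conjugate: some homeomorphism $\phi$ of $\mathbb T^d$ maps each center leaf $L$ of $f$ to a center leaf of $g$, with $\phi(fL)=g(\phi L)$.*

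*Proof.* (1) The map $R^u$ of §3 retracts $\mathbb R^d$ onto a fiber of $h^u$. So these fibers are connected, and they are the leaves of $W^{cs}$. Each meets each unstable leaf once, by Lemma 2. Since $p-\pi^u$ is bounded, (3) gives $d_{W^u}(x,y)\le C|x-y|+C$ for a constant $C$.

(2) As in [FPS], we check plaque expansivity. Let $(x_n)_{n\in\mathbb Z}$ and $(y_n)_{n\in\mathbb Z}$ be $\varepsilon$-close $\varepsilon$-pseudo-orbits of $f$ whose jumps lie in center plaques. For small $\varepsilon$ they lift to sequences in $\mathbb R^d$ with the same properties. Then
$$A^n(q(x_0)-q(y_0))=q(x_n)-q(y_n)$$
is bounded for $n\in\mathbb Z$, so $q(x_0)=q(y_0)$. By $(*)$ and compactness, $x_0$ and $y_0$ lie in one center plaque if $\varepsilon$ is small. This is plaque expansivity.

The stability theorem [HPS, Theorem 7.1] for plaque expansive center foliations now applies. For each $g$ that is $C^1$-close to $f$, it gives a homeomorphism $\phi$ close to the identity with $\phi(fL)=g(\phi L)$ for all center leaves $L$ of $f$.

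It remains to identify the sets $\phi L$ with our center leaves for $g$. Lift $\phi$ to a map commuting with $\mathbb Z^d$. The continuous map $q_f\circ\phi^{-1}\circ g\circ\phi-q_f\circ f$ takes values in the countable set $(\pi^s+\pi^u)(\mathbb Z^d)$. So it is constant, and it is zero for a suitable lift of $g$. Then $q_f\circ\phi^{-1}$ satisfies the equations defining $q_g$, and so $q_f=q_g\circ\phi$. Hence $\phi$ maps center leaves to center leaves.

Leaf conjugacy classes are therefore open in $\mathcal C$. Since $\mathcal C$ is connected, there is only one. ∎
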